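# Subvarieties with larger Fujita invariant, without the minimal model program

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hacon and Jiang proved that the subvarieties of a uniruled variety whose Fujita invariant exceeds that of the ambient variety lie in a proper closed subset. The known proofs use the minimal model program and Birkar's boundedness theorems for Fano varieties. We give a short proof that uses neither. It combines semipositivity of direct images over a curve with a count of jets, and it works for all nef and big divisors.

## 1. Introduction

We work over $\mathbb C$. The *Fujita invariant* of a big $\mathbb Q$-divisor $L$ on a smooth projective variety $X$ is
$$a(X,L)=\inf\{t>0 : K_X+tL\text{ is big}\}.$$
It is a birational invariant. For a singular variety it is computed on any resolution.

**Theorem.** *Let $X$ be a smooth uniruled projective variety and $L$ a nef and big $\mathbb Q$-divisor on $X$. There is a proper closed subset $W\subset X$ such that, for every subvariety $Y\not\subset W$, the divisor $L|_Y$ is big and $a(Y,L)\le a(X,L)$.*

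Semiample divisors are nef, so this contains the main theorem of Hacon and Jiang [HJ, Theorem 1.1].

### Previous proofs

Lehmann, Tanimoto and Tschinkel [LTT] proved the statement with $W$ a countable union of proper closed subsets. They obtained a closed $W$ assuming a weak form of the Borisov–Alexeev–Borisov (BAB) conjecture.

Hacon and Jiang removed that assumption for big and semiample $L$. They use the minimal model program [BCHM], subadjunction, the connectedness lemma, and Di Cerbo's finiteness theorem for pseudo-effective thresholds [DC]. The last of these rests on Birkar's work [Bi1].

Birkar's proof of BAB [Bi1, Bi2] then made the argument of [LTT] unconditional for nef and big $L$; see [LST, Theorem 4.18]. This is the most direct earlier proof that we know. It reduces to terminal Fano varieties by [BCHM] and bounds their volumes by BAB. The deduction is brief because the difficulty lies in those theorems.

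### What is new

The statement is known; the contribution is the proof. It uses no minimal model program, no boundedness theorem for Fano varieties, no complements, and no finiteness or ACC theorem for thresholds. It quotes nothing from [HJ] or [LTT]. Beyond textbook material, it needs only the four general facts listed in §2, none of which is a boundedness statement.

The idea is as follows. Suppose that $t>a(X,L)$ and that $K_Y+tL$ is not pseudo-effective. Let $f\colon Y\to Z$ be a fibration whose fibres have bounded degree in $X$, for instance the identity map. Let $H$ be the divisor on $Z$ given by the Chow coordinates of the fibres. Write
$$K_Y+tL=(K_{Y/Z}+tL-cf^*H)+f^*(K_Z+cH).\tag{1}$$
If $Y$ is not contained in a fixed closed set, the first summand is pseudo-effective for a uniform $c>0$ (Proposition 3). So $K_Z+cH$ is not pseudo-effective. This forces $Z$ itself to be fibred by positive-dimensional subvarieties of bounded degree (Proposition 4). Composing, we enlarge the fibres of $f$ while keeping their degree bounded. This can be repeated indefinitely, which is absurd.

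### Sources of the ideas

Lemma 1(i) is a form of [LTT, Proposition 4.1 and Theorem 4.2]. Lemma 2 is a form of Viehweg's base change inequality [V1]. Strengthening semipositivity by means of a bound on log canonical thresholds is an idea of Viehweg and Esnault [V2]. Threshold bounds on bounded families also play a central role in [Bi1].

Proposition 4 is in the spirit of the classical degree bounds of Campana, Nadel and Kollár–Miyaoka–Mori. Its proof is a quantitative version of the algebraicity argument of Bost and Bogomolov–McQuillan (see [CP]). The same count, for ordinary jets rather than jets along leaves, appears in [BY, §3], following Lyu and Zhang.

## 2. Tools and notation

**(A) Duality** [BDPP, Theorem 0.2]. A $\mathbb Q$-divisor on a smooth projective variety is pseudo-effective if and only if it has nonnegative degree on every irreducible curve that moves in a covering family.

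**(B) Semipositivity** ([Ca, Theorem 4.13], [Fu, Theorem 1.1], after Fujita, Kawamata and Viehweg). Let $g\colon V\to C$ be a surjective morphism from a smooth projective variety to a smooth projective curve. Let $B$ be a $\mathbb Q$-divisor with simple normal crossing support and coefficients in $[0,1]$. If $k$ is a positive integer and $kB$ is integral, then $g_*\mathcal O_V(k(K_{V/C}+B))$ is nef. In particular, a line bundle that receives a nonzero map from it has nonnegative degree.

For the next two facts, let $\beta$ be the class of a curve in a covering family on a smooth projective variety $Z$. The slope of a torsion-free sheaf is $c_1\cdot\beta/\operatorname{rank}$.

**(C) Semistability** [GKP, §2 and Theorem 4.2]. Every nonzero torsion-free sheaf has a maximal destabilizing subsheaf, which is saturated and semistable. Duals and reflexive tensor products of semistable sheaves are semistable. Hence so are reflexive symmetric and exterior powers.

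**(D) Algebraicity of leaves** [CP, Theorem 1.1]. Let $\mathcal G\subset T_Z$ be a foliation that is semistable of positive slope. Then the closures of its general leaves are the general fibres of a dominant rational map $Z\dashrightarrow Z'$.

We also use two textbook criteria.

- If $P,Q$ are nef $\mathbb Q$-divisors on a projective $m$-fold and $P^m>mP^{m-1}Q$, then $P-Q$ is big [La, Theorem 2.2.15].
- An effective $\mathbb Q$-divisor on a smooth variety with multiplicity less than $1$ at every point is log canonical [La, Proposition 9.5.13].

**Notation.** Put $n=\dim X$ and $a=a(X,L)$. Since $X$ is uniruled, $a>0$. The Theorem is unchanged by rescaling $L$. By Kodaira's lemma we may therefore assume that $L$ is Cartier and
$$L\sim A+E,\qquad A\text{ very ample},\quad E\ge 0.$$
Then $L$ is big on every subvariety not contained in $\operatorname{Supp}E$. We embed $X\subset\mathbb P^N$ by $A$ and measure degrees in this embedding. Pullbacks of divisors on $X$ are denoted by the same letters.

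## 3. Subvarieties of bounded degree

**Lemma 1.** *For each $d\ge1$ there are a proper closed subset $W_d\subset X$ containing $\operatorname{Supp}E$ and a rational number $0<\epsilon\le\min(1,a/2)$ with the following property. Every subvariety $G\not\subset W_d$ of degree at most $d$ has a resolution $\bar G$ such that:*

*(i) if $k$ and $kt$ are positive integers and $k(K_X+tL)$ has a nonzero section, then so does $k(K_{\bar G}+tL)$;*

*(ii) $(\bar G,\Delta)$ is log canonical for every effective $\mathbb Q$-divisor $\Delta\equiv\epsilon(A+2E)$.*

*Proof.* The subvarieties of degree at most $d$ form a bounded family. Resolve the total spaces, and apply generic smoothness and Noetherian induction on the bases. This gives finitely many smooth projective families $\pi\colon U\to S$ over smooth affine varieties, with morphisms $U\to X$, such that each fibre maps birationally onto its image and every $G$ occurs as such an image.

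Let $W_d$ be the union of $\operatorname{Supp}E$ and the closures of the images of those $U$ that do not dominate $X$. It remains to treat a dominating family, say of relative dimension $r$. The case $r=0$ is trivial.

(i) Let $u\in U$ be general and let $\bar G$ be the fibre through $u$. At $u$, the differential of $U\to X$ is surjective, and it is injective on $T_u\bar G$. So there is a smooth locally closed $S'\subset S$ through $\pi(u)$ such that $\pi^{-1}(S')\to X$ is étale at $u$. The Jacobian of this map restricts to a nonzero section of $K_{\bar G}-K_X|_{\bar G}$.

Multiply its $k$-th power by a given nonzero section of $k(K_X+tL)$, which does not vanish at the image of the general point $u$. This proves (i) for the general fibre. By upper semicontinuity of $h^0$, it holds for every fibre.

(ii) Fix a $\pi$-very ample divisor $P$. For every point $x$ of a fibre $\bar G$,
$$\operatorname{mult}_x\Delta\le\Delta\cdot P^{r-1}=\epsilon\,(A+2E)\cdot P^{r-1}\cdot\bar G.$$
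The right side does not depend on the fibre. Choose $\epsilon$ so that it is less than $1$ for each of the finitely many families. ∎

## 4. Positivity for fibrations with bounded fibres

Let $f\colon Y\to Z$ be a surjective morphism with connected fibres between smooth projective varieties. Let $\gamma\colon C\to Z$ be a morphism from a smooth projective curve whose image meets the open set over which $f$ is smooth.

Let $V_0$ be the component of $C\times_ZY$ that dominates $C$, and let $V$ be its normalization, with projections
$$g\colon V\to C,\qquad p\colon V\to Y.$$
We call $V$ the *pullback family*. The general fibres of $g$ are smooth fibres of $f$.

**Lemma 2.** *The natural isomorphism $\omega_{V/C}\cong p^*\omega_{Y/Z}$ over the generic point of $C$ extends to an inclusion $\omega_{V/C}\subset p^*\omega_{Y/Z}$.*

*Proof.* Work in a small affine neighbourhood in $C\times Y$ of a point of $V_0$. Let $z_1,\dots,z_q$ be étale coordinates on $Z$. The functions $u_j=z_j\circ f-z_j\circ\gamma$ lie in the ideal $I$ of $V_0$ and generate it at the generic point of $V_0$.

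Add general elements of $I^2$ to the $u_j$. This does not change $du_j$ along $V_0$. Since $I^2$ has no zeros outside $V_0$, the new functions define a complete intersection $T$ of codimension $q$. It agrees with $V_0$ at the generic point of $V_0$.

By adjunction, $\omega_T$ is generated by the residue $\theta=\Omega/(du_1\wedge\dots\wedge du_q)$, where $\Omega$ generates $\omega_{C\times Y}$. The finite morphism $\nu\colon V\to T$ has a trace map $\nu_*\omega_V\to\omega_T$, which is the identity at the generic point of $V_0$. Hence
$$\omega_V\subset\mathcal O_V\,\theta=g^*\omega_C\otimes p^*\omega_{Y/Z}.\qquad∎$$

Now suppose that $Y$ is a resolution of a subvariety $Y_0\subset X$. The general fibre of $f$ maps birationally onto a subvariety of $X$, say of dimension $r$ and degree $e$. This defines a map $Z\dashrightarrow\operatorname{Chow}_{r,e}(X)$ that is birational onto its image.

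We call $f$ a **$d$-fibration of $Y_0$** if $e\le d$ and this map is a morphism. The second condition can always be arranged by blowing up $Z$ and then $Y$. We write $H$ for the pullback to $Z$ of the hyperplane class of the Chow embedding.

If $\gamma(C)$ passes through a general point of $Z$, we have the classical formula
$$H\cdot C=A^{r+1}\cdot V.\tag{2}$$
Indeed, the Chow forms of the fibres define a prime divisor in $C\times(\check{\mathbb P}^N)^{r+1}$ that has degree $H\cdot C$ on $C\times\{\mathrm{pt}\}$. This divisor is the birational image of the variety of tuples $(v,h_0,\dots,h_r)$, where $v\in V$ and the $h_i$ are hyperplanes through the image of $v$. The projection formula gives (2).

**Proposition 3.** *Let $W_d$ and $\epsilon$ be as in Lemma 1, and put $c=\epsilon/((n+2)d)$. Let $f\colon Y\to Z$ be a $d$-fibration of a subvariety not contained in $W_d$. Then*
$$K_{Y/Z}+tL-cf^*H$$
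*is pseudo-effective for every rational $t>a$.*

Note that $c$ depends on neither $Y$ nor $t$.

*Proof.* Since $K_X+tL$ is big, Lemma 1(i) gives a $k_0$ such that $k_0(K_F+tL)$ has a nonzero section on the general fibre $F$. So $k_0(K_{Y/Z}+tL)$ has a nonzero section $\eta$ over some dense open subset of $Z$.

By (A), it suffices to test the divisor on the normalization $C\to Y$ of a curve through a general point of $Y$. In particular, $\eta$ is defined and nonzero at the general point of $C$. Let $g\colon V\to C$ be the pullback family and $\sigma\colon C\to V$ its tautological section. Fix a point $o\in C$ and put
$$s=\frac{H\cdot C}{(n+2)d},\qquad R=p^*K_{Y/Z}+tL-\epsilon s\,g^*o.$$
We must show that $\deg\sigma^*R\ge0$.

*Step 1: a boundary.* There is an effective $\mathbb Q$-divisor $D\sim_{\mathbb Q}A-s\,g^*o$ on $V$. This is clear if $s=0$. If $s>0$, then (2) gives
$$A^{r+1}=(n+2)ds>(r+1)\,A^r\cdot s\,g^*o,$$
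so $A-s\,g^*o$ is big. Put $\Delta=\epsilon(D+2E)$.

Choose a resolution $\rho\colon V'\to V$ such that $\rho^*\Delta$ has simple normal crossing support. Let $\Delta'$ be obtained from $\rho^*\Delta$ by lowering every coefficient greater than $1$ to $1$.

The divisor $(t-2\epsilon)L+\epsilon A$ is ample on $X$, because $L$ is nef and $t>2\epsilon$. By Bertini, it is $\mathbb Q$-linearly equivalent to an effective $M$ such that, on $V'$, the divisor $\Delta'+M$ has simple normal crossing support and coefficients at most $1$. By construction,
$$\Delta+M\sim_{\mathbb Q}tL-\epsilon s\,g^*o.$$

Take $k$ sufficiently divisible. By (B), the bundle
$$\mathcal H=(g\rho)_*\mathcal O_{V'}\big(k(K_{V'/C}+\Delta'+M)\big)$$
is nef. Pushing sections forward to the normal variety $V$, and using $\rho_*\Delta'\le\Delta$ and Lemma 2, we get
$$\mathcal H\subset g_*\mathcal O_V(kR).\tag{3}$$

*Step 2: the two sides of (3) have the same rank.* Let $F'$ be a general fibre of $g\rho$. By birational invariance of twisted pluricanonical forms, the rank of the right side is $h^0(F',k(K_{F'}+tL))$. The rank of $\mathcal H$ is the dimension of the subspace of sections vanishing along $k(\rho^*\Delta-\Delta')|_{F'}$. We show that every section vanishes there.

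Let $G\subset X$ be the image of $F'$, and let $\bar G$ be its resolution from Lemma 1. Sections of multiples of $A$ are the same on $F'$ and on $\bar G$. So there is an effective $\bar\Delta\sim_{\mathbb Q}\epsilon(A+2E)$ on $\bar G$ that has the same pullback as $\rho^*\Delta|_{F'}$ to a common resolution.

Let $P\subset F'$ be a prime divisor, and let $b\ge0$ be its discrepancy over the smooth variety $\bar G$. By Lemma 1(ii), $\operatorname{ord}_P\bar\Delta\le1+b$. As $F'$ is general, lowering the coefficients commutes with restriction to $F'$. Thus
$$\operatorname{ord}_P\big((\rho^*\Delta-\Delta')|_{F'}\big)=\max(0,\operatorname{ord}_P\bar\Delta-1)\le b.$$
Every section of $k(K_{F'}+tL)$ comes from a section of $k(K_{\bar G}+tL)$, so it vanishes to order at least $kb$ along $P$. This proves the claim.

*Step 3: restriction to the section.* The restriction map $g_*\mathcal O_V(kR)\to\sigma^*\mathcal O_V(kR)$ is nonzero, because $\eta^{k/k_0}$ does not vanish at the general point of $C$. By Step 2 it is still nonzero on $\mathcal H$. Since $\mathcal H$ is nef, $\deg\sigma^*R\ge0$. ∎

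## 5. Finding a fibration with bounded fibres

**Proposition 4.** *Let $Z$ be a smooth projective variety with $1\le\dim Z\le n$. Let $\phi$ be a morphism from $Z$ to a projective space that is birational onto its image, and let $H$ be the pullback of the hyperplane class. Suppose that $K_Z+cH$ is not pseudo-effective, where $0<c\le1$. Then there is a dominant rational map $Z\dashrightarrow Z'$ whose general fibre $T$ is irreducible, has positive dimension, and satisfies*
$$\deg\phi(T)\le2(2n/c)^n.$$

*Proof.* By (A), there is a class $\beta$ of a covering family of curves with $(K_Z+cH)\cdot\beta<0$. Let $\mathcal G\subset T_Z$ be the maximal destabilizing subsheaf, of rank $q$ and slope $\mu$. Then
$$\mu\ge\frac{-K_Z\cdot\beta}{\dim Z}>\frac cn\,H\cdot\beta\ge0.\tag{4}$$

As in Miyaoka's argument, the Lie bracket $\bigwedge^2\mathcal G\to T_Z/\mathcal G$ vanishes: by (C) the source is semistable of slope $2\mu$, while subsheaves of the target have slope at most $\mu$. So $\mathcal G$ is a foliation. By (D), its general leaf closures $T$ are the fibres of a rational map. They have dimension $q\ge1$, and it remains to bound their degree.

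We work on the open set $U$ where $\mathcal G$ is a subbundle. Its complement has codimension at least two and does not affect slopes. Fix $m\ge1$. Let $J^k$ be the bundle on $U$ of $k$-jets of sections of $\mathcal O(mH)$ along the leaves. With $J^{-1}=0$, there are exact sequences
$$0\to\operatorname{Sym}^k\mathcal G^*\otimes\mathcal O(mH)\to J^k\to J^{k-1}\to0.$$

Let $\mathcal E_k\subset J^k$ be the subsheaf generated by the jets of the homogeneous forms of degree $m$. Let $r_k$ be the rank of the kernel of the surjection $\mathcal E_k\to\mathcal E_{k-1}$. This kernel lies in $\operatorname{Sym}^k\mathcal G^*\otimes\mathcal O(mH)$, so by (C) its degree is at most $r_k(mH\cdot\beta-k\mu)$.

A form that vanishes to infinite order along a leaf at one point vanishes on the whole leaf. So for $k\gg0$ the rank of $\mathcal E_k$ equals $h(m)$, where $h$ is the Hilbert function of $\phi(T)$ for very general $T$. That is, $\sum_k r_k=h(m)$.

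The sheaves $\mathcal E_k$ are globally generated, so they have nonnegative degree. Therefore
$$0\le\sum_k r_k\,(mH\cdot\beta-k\mu),$$
and (4) gives
$$\sum_k k\,r_k\le\frac{mn}{c}\sum_k r_k.$$
It follows that the terms with $k\le2mn/c$ make up at least half of $\sum_k r_k$. Hence
$$h(m)\le2\sum_{k\le2mn/c}\operatorname{rank}\operatorname{Sym}^k\mathcal G^*=2\binom{\lfloor2mn/c\rfloor+q}{q}.$$
Since $h(m)\sim\deg\phi(T)\,m^q/q!$, letting $m\to\infty$ gives $\deg\phi(T)\le2(2n/c)^q\le 2(2n/c)^n$. ∎

## 6. Proof of the Theorem

**The closed set.** Given $d$, let $c$ be the constant of Proposition 3. Consider the subvarieties of degree at most $2(2n/c)^n$ in the finitely many projective schemes $\operatorname{Chow}_{r,e}(X)$ with $r\le n$ and $e\le d$. They form a bounded family. Hence so do the subvarieties of $X$ swept out by the cycles they parametrize. Let $d^+$ be a bound for the degrees of these swept-out subvarieties. Define
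$$d_0=1,\qquad d_{i+1}=d_i^+,\qquad W=W_{d_0}\cup\dots\cup W_{d_n}.$$
This is a proper closed subset of $X$ containing $\operatorname{Supp}E$.

**The contradiction.** Let $Y_0\not\subset W$ be a subvariety, so that $L|_{Y_0}$ is big. Suppose that $a(Y_0,L)>a$, and choose a rational number $t$ with $a<t<a(Y_0,L)$. Then $K_Y+tL$ is not pseudo-effective on any resolution $Y$ of $Y_0$.

The identity map of a resolution is a $d_0$-fibration of $Y_0$. Suppose that we have a $d_i$-fibration $f\colon Y\to Z$ of $Y_0$ with $i\le n$, and let $c$ be the constant for $d_i$.

By Proposition 3, the first summand in (1) is pseudo-effective, so the second is not. Thus $\dim Z>0$ and $K_Z+cH$ is not pseudo-effective. Proposition 4, applied to the Chow map of $f$, gives a map $Z\dashrightarrow Z'$ with $\dim Z'<\dim Z$.

The general fibre of the composite $Y\dashrightarrow Z'$ is irreducible. Its image in $X$ is swept out by the cycles in a subvariety of the Chow variety of degree at most $2(2n/c)^n$, so that image has degree at most $d_{i+1}$. After blowing up, we obtain a $d_{i+1}$-fibration of $Y_0$ whose base has smaller dimension.

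Applying this step for $i=0,\dots,n$ lowers the dimension of the base $n+1$ times, starting from $\dim Y_0\le n$. This is impossible. Hence $a(Y_0,L)\le a$. ∎

## References

[BCHM] C. Birkar, P. Cascini, C. Hacon, J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. 23 (2010).

[BDPP] S. Boucksom, J.-P. Demailly, M. Păun, T. Peternell, *The pseudo-effective cone of a compact Kähler manifold and varieties of negative Kodaira dimension*, J. Algebraic Geom. 22 (2013); arXiv:math/0405285.

[Bi1] C. Birkar, *Anti-pluricanonical systems on Fano varieties*, Ann. of Math. 190 (2019).

[Bi2] C. Birkar, *Singularities of linear systems and boundedness of Fano varieties*, Ann. of Math. 193 (2021).

[BY] P. Bie, Z. Yu, *Sharp anticanonical volume bounds for Gorenstein Fano fourfolds of Picard number one*, arXiv:2610.09419.

[Ca] F. Campana, *Orbifolds, special varieties and classification theory*, Ann. Inst. Fourier 54 (2004).

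[CP] F. Campana, M. Păun, *Foliations with positive slopes and birational stability of orbifold cotangent bundles*, Publ. Math. IHÉS 129 (2019); arXiv:1508.02456.

[DC] G. Di Cerbo, *On Fujita's spectrum conjecture*, Adv. Math. 311 (2017); arXiv:1603.09315.

[Fu] O. Fujino, *Notes on the weak positivity theorems*, Adv. Stud. Pure Math. 74 (2017); arXiv:1406.1834.

[GKP] D. Greb, S. Kebekus, T. Peternell, *Movable curves and semistable sheaves*, Int. Math. Res. Not. (2016).

[HJ] C. Hacon, C. Jiang, *On Fujita invariants of subvarieties of a uniruled variety*, Algebr. Geom. 4 (2017); arXiv:1604.01867.

[La] R. Lazarsfeld, *Positivity in Algebraic Geometry I, II*, Springer, 2004.

[LST] B. Lehmann, A. K. Sengupta, S. Tanimoto, *Geometric consistency of Manin's conjecture*, Compos. Math. 158 (2022); arXiv:1805.10580.

[LTT] B. Lehmann, S. Tanimoto, Y. Tschinkel, *Balanced line bundles on Fano varieties*, J. Reine Angew. Math. 743 (2018).

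[V1] E. Viehweg, *Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces*, Adv. Stud. Pure Math. 1 (1983).

[V2] E. Viehweg, *Quasi-projective Moduli for Polarized Manifolds*, Springer, 1995.
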